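\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\S}{\mathbb S}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\sm}{\mathsf m}
\newcommand{\ff}{\mathsf f}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
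\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Fluctuations and Fractal Boundaries of Random Neural Networks\\ at Finite Width and Arbitrary Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of geometric functionals of a sigmoidal random neural network on $\S^d$ with finite width $n$ and depth $L$, in the high-disorder (chaotic) regime and with no relation imposed between $n$ and $L$. Three scales appear. Excursion volumes at non-zero levels obey the infinite-width limit theorems up to a sharp depth of order $\log n$, and are Gaussian beyond it. The volume of the decision boundary acquires a log-normal factor when $L$ is of order $n$, and its logarithm is asymptotically Gaussian when $L\gg n$. At a fixed large width, the boundary volume integrated over the levels grows almost surely at a deterministic exponential rate, and the normalized boundaries converge to a random measure of dimension $d-D/n+o(1/n)$, with $D>0$ explicit. The proofs treat the boundary volume as the partition function of a directed polymer whose environment is the sequence of layers. The polymer measure is shown to be delocalized at all depths and to forget its initial condition at a rate independent of the width.
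\end{abstract}
\noindent\textbf{Keywords}: Deep Random Neural Networks, Finite Width, Excursion Sets, Decision Boundaries, Directed Polymers.

\noindent\textbf{AMS Classification}: 60G60, 60F05, 68T07, 28A80

\renewcommand{\contentsname}{Structure of the work}
\tableofcontents

\section{Introduction}

A network with independent random weights is where training starts, and its geometry is a natural measure of what an architecture can express. As the width tends to infinity, such a network becomes a Gaussian field \cite{Neal,Han}. The effect of depth on this field is governed by the derivative $\chi=\kappa'(1)$ of its one-layer kernel \cite{Poole,DMSV1}. In the high-disorder regime $\chi>1$, Poole et al.\ \cite{Poole} predicted that lengths and decision boundaries become exponentially complex with the depth $L$. Di Lillo, Marinucci, Salvi and Vigogna \cite{DMSV2} proved that the expected volume of a level set of the Gaussian field is proportional to $\chi^{L/2}$. Di Lillo, Maini and Marinucci \cite{DMM} then obtained the fluctuations of local functionals, such as excursion volumes, and found a transition between central and non-central limit theorems.

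In these results the width is sent to infinity before the depth. For an actual network this order of limits is delicate. A field with correlation length $\chi^{-L/2}$ has about $\chi^{dL/2}$ degrees of freedom, while a network of width $n$ has only about $Ln^2$ parameters. The present paper describes the network itself, at every large depth.

\subsection{Informal statements of the main results}

Let $T_{L,n}:\S^d\to\R$ be the output of a network of depth $L$ and width $n$, and let $T_L$ be its infinite-width limit. We consider the local functionals of \cite{DMM} and the boundary volumes of \cite{DMSV2},
\[
F_{L,n}=\int_{\S^d}\varphi(\widehat T_{L,n}(x))\di x,\qquad \cV_{L,n}(u)=\mathrm{Vol}_{d-1}\{x:T_{L,n}(x)=u\},
\]
where the hat removes the spatial mean and normalizes the variance.

\begin{question}
What are the limit laws of $F_{L,n}$ and $\cV_{L,n}(u)$ when $L$ and $n$ grow at arbitrary relative speeds? What do the level sets look like when $n$ is fixed and $L\to\infty$?
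\end{question}

\subsubsection{Logarithmic depth: the end of non-central limits}
Let $F_L$ be the functional of $T_L$, and suppose that its Hermite rank is $2$. In every joint limit, $F_{L,n}$ behaves as $F_L$ plus an independent Gaussian variable of order $n^{-1/2}$ (Theorem~\ref{thm:local}). The non-central limit theorem of \cite{DMM} therefore holds for actual networks up to an explicit multiple of $\log n$. It disappears in a window of a bounded number of layers.

\subsubsection{Linear depth: log-normal boundary volumes}
If $L/n\to\tau\in[0,\infty)$, then (Theorem~\ref{thm:boundary})
\[
\frac{\cV_{L,n}(u)}{\E\,\cV_{L,n}(u)}\overset{d}{\longrightarrow}\frac{p_{1-b}(u-\sqrt b\,Z_0)}{p_1(u)}\,\exp\Big(s\sqrt\tau\,Z-\frac{s^2\tau}{2}\Big).
\]
Here $b$ is the attracting fixed point of $\kappa$, $p_v$ is the centred Gaussian density of variance $v$, $Z_0,Z$ are independent standard Gaussians, and $s>0$ is explicit. If $L/n\to\infty$, then $\log\cV_{L,n}(u)$ is asymptotically Gaussian, and the expected volume is far larger than the volume in a typical network.

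\subsubsection{Infinite depth: boundaries concentrate on a fractal set}
Fix a large width and let $L\to\infty$. The boundary volume, integrated over the levels, grows almost surely at a deterministic rate $\frac12\log\chi+O(1/n)$. This is the prediction of \cite{Poole} for the volume of boundaries, for a single network. The boundaries do not spread uniformly over the inputs, however. Once normalized, they converge to a random measure with full support and dimension
\[
d-\frac{s_1^2-s^2}{n\log\chi}+o(1/n),
\]
where $s_1>s$ is again explicit (Theorem~\ref{thm:fixed}).

\subsection{Discussion: a comparison with previous results}

\subsubsection{Finite-width asymptotics}
Quantitative Gaussian approximations \cite{BT,FHMNP,Celli} treat fixed depth, or depth growing slowly with the width. For joint limits, Hanin and Nica \cite{HN} proved that the Jacobian of a ReLU network at one input is log-normal when $L\asymp n$. Cumulant expansions in $L/n$ appear in \cite{Han2}, and diffusion approximations for finitely many inputs in \cite{LNR,LN}. Caesar \cite{Cae} recently computed, by an expansion checked against simulations, the $1/n$ drift and variance of the logarithm of the distance between two nearby inputs. He stressed the difference between typical and mean growth, and reported that part of the variance is shared by all pairs of inputs. Our constants $s_1^2$ and $s^2$ play the roles of the total and the shared variance.

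For global quantities, bounds and formulas for expected lengths and their moments are given in \cite{Raghu,PT,HJR}, and the expected number of boundary crossings of a ReLU classifier is studied in \cite{Trop}. We know of no earlier limit law for boundary volumes at finite width and growing depth, and of no earlier result on their limiting spatial distribution.

\subsubsection{Random flows and polymers}
Several ideas come from other fields. Negative powers of the two-point distance are classical Lyapunov functions for stochastic flows \cite{BS}, and the corresponding energies of measures are used in \cite{DKK}. Deducing a central limit theorem for a free energy from the mixing of the polymer endpoint is the strategy of Gu and Komorowski \cite{GK}. Our contraction estimate adapts the proof of Harris' theorem in \cite{HM}, and our dimension estimate follows the moment method of multiplicative chaos \cite{Kahane}. The difficulty here is that the dynamics is deterministic given the environment, so that the polymer measure is never smoothed, and that its state space has growing dimension. We overcome this with a Lyapunov function that resolves the scale $n^{-1/2}$, and with an antisymmetry between four replicas.

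\subsection{Plan of the paper}
Section~\ref{sec:back} fixes the model and the constants. The theorems are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}, using three lemmas on finitely many inputs that are established in Section~\ref{sec:aux}.

\section{Background}\label{sec:back}

Throughout, $d\ge2$ and $\mathrm dx$ is the uniform probability measure on $\S^d$. Volumes of hypersurfaces are divided by the area of $\S^d$. The variables $Z,Z_0,Z_1,Z_2$ are independent standard Gaussians, $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$. The constants $c,C>0$ and $\vartheta\in(0,1)$ may change from line to line. They depend only on the activation, the bias variance, $d$ and their subscripts (and on $\varphi$ in Section~\ref{sec:local}), and never on $n$ or $L$. An estimate on moments of order $p$ over a fixed number $k$ of layers is asserted for $n\ge n_0(p,k)$.

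\subsection{Random neural networks}

Fix a bias variance $\Gamma\in(0,1)$ and an activation $\sigma$. Let $W^{(0)},W^{(1)},\dots$ be independent $n\times(n+1)$ matrices with i.i.d.\ standard Gaussian entries. View $\S^d$ as a subset of $\R^{n+1}$ and set
\[
h_0(x)=x,\qquad h_{\ell+1}(x)=N_\ell(h_\ell(x)),\qquad N_\ell(h)=\big(\sqrt\Gamma,\ n^{-1/2}\sigma(W^{(\ell)}h)\big),
\]
with $\sigma$ applied to each coordinate. The constant coordinate produces the biases. The output is $T_{L,n}(x)=\langle\eta,h_L(x)\rangle$, where $\eta$ is the first row of $W^{(L)}$. Let $\cF_\ell$ be generated by $W^{(0)},\dots,W^{(\ell-1)}$. Given $\cF_L$, the output is Gaussian with covariance $K_L(x,y)=\langle h_L(x),h_L(y)\rangle$. Its infinite-width limit $T_L$ has covariance $\kappa_L(\langle x,y\rangle)$, where $\kappa_L$ is the $L$-fold iterate of
\[
\kappa(u)=\Gamma+\E\big[\sigma(Z_1)\sigma(uZ_1+\sqrt{1-u^2}\,Z_2)\big].
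\]
Put $V(q)=\Gamma+\E\sigma(\sqrt qZ)^2$, $\Xi(q)=\E\sigma'(\sqrt qZ)^2$ and $\chi=\Xi(1)=\kappa'(1)$. The following is assumed everywhere.

\begin{assumption}\label{ass}
The function $\sigma$ is smooth and bounded, all its derivatives are bounded, and $\sigma'(t)\ge ce^{-Ct^2}$. Moreover $V(1)=1$, $|V'(1)|<1$, the iterates of $V$ converge to $1$ from every $q\ge\Gamma$, and $\chi>1$.
\end{assumption}

\begin{remark}
If $\sigma$ is odd, increasing and concave on $[0,\infty)$, then $V$ increases and $(V(q)-\Gamma)/q$ does not. The conditions on $V$ then reduce to the normalization $V(1)=1$. Thus Assumption~\ref{ass} covers the whole chaotic phase of $\tanh$, $\mathrm{erf}$ and $\arctan$ networks with positive bias variance, in units where the stationary variance is one.
\end{remark}

The kernel is a power series with non-negative coefficients and $\kappa(0)\ge\Gamma$. Hence it has a unique fixed point $b$ in $[-1,1)$, which attracts all of $[-1,1)$. We have $b\in(0,1)$ and $\lambda:=\kappa'(b)\in(0,1)$. As in \cite{DMM}, let $\nu=-\log\lambda/\log\chi$.

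\subsection{The constants}

Let $z=\sqrt b\,Z_0+\sqrt{1-b}\,Z_1$ and $z'=\sqrt b\,Z_0+\sqrt{1-b}\,Z_2$, and let $y,y'$ be further independent standard Gaussians. Define
\begin{gather}
f(z,y)=\frac{\sigma'(z)^2y^2-\chi}{2\chi}+\frac{\Xi'(1)}{2\chi(1-V'(1))}\big(\sigma(z)^2-1+\Gamma\big),\label{eq:f}\\
s^2=\E[f(z,y)f(z',y')],\qquad s_1^2=\E f(z,y)^2,\qquad D=\frac{s_1^2-s^2}{\log\chi}.\nonumber
\end{gather}
We have $0<s<s_1$. Indeed, if $g_k$ are the Hermite coefficients of $g(z)=\E[f\mid z]$, then $s^2=\sum_{k\ge1}k!\,g_k^2b^k$ and $s_1^2\ge\sum_{k\ge1}k!\,g_k^2$. If $g$ were constant, differentiation would give $\sigma''=c\sigma$ for some real $c$. This equation has no bounded, strictly increasing solution.

With $m_j=\E[\sigma(z)^j\mid Z_0]$, we also put
\begin{gather*}
\mathsf J=\begin{pmatrix}V'(1)&0\\ \E[\sigma''(z)\sigma(z')]&\lambda\end{pmatrix},\qquad
\varsigma_0^2=\frac1{(1-b)^2}\sum_{k\ge0}\Var\Big((1,-1)\,\mathsf J^k\binom{m_2}{m_1^2}\Big),\\
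\varsigma_2^2=\frac{\E(m_2-m_1^2)^2}{(1-b)^2(1-\lambda^2)},\qquad \varsigma^2=\varsigma_0^2+2\varsigma_2^2>0 .
\end{gather*}

\subsection{Gaussian and ergodic tools}

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $g$ is smooth with derivatives of polynomial growth, then $\Sigma\mapsto\E g(\mathcal N(0,\Sigma))$ is smooth on the closed cone of covariance matrices, with gradient $\frac12\E\nabla^2g$ (Price's formula).

\item\label{T2} Let $S=I_2(f_2)$ and $G=\sum_{k=3}^NI_k(f_k)$ be sequences of Wiener--It\^o integrals with bounded variances. If the contractions $f_k\otimes_jf_k$ tend to $0$ for $3\le k\le N$ and $1\le j<k$, then
\[
\E e^{it(S+G)}-\E e^{itS}\,e^{-t^2\Var(G)/2}\to0 .
\]
This is a form of the asymptotic independence theorem of \cite{NR}. To see it, note that $\|f_k\otimes_jf_l\|^2\le\|f_l\|^2\|f_k\otimes_{k-j}f_k\|$ for $j\le l\le k$ and $j<k$. By the product formula, $\langle-\mathbf D\mathbf L^{-1}G,\mathbf DS\rangle$ and $\langle-\mathbf D\mathbf L^{-1}G,\mathbf DG\rangle-\Var G$ tend to $0$ in $L^2$, with $\mathbf D,\mathbf L$ the Malliavin operators of \cite{NP}. Integration by parts gives $\partial_{t'}\E e^{itS+it'G}=-t'\Var(G)\,\E e^{itS+it'G}+o(1)$, and we integrate in $t'$.

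\item\label{T3} Let $(X_\ell)$ be a stationary sequence in $L^2$ obtained by shifting a function of an i.i.d.\ sequence. Suppose that the $L^2$ distance from $X_0$ to the functions of the coordinates $-k,\dots,0$ decays exponentially. Then $L^{-1}\Var\sum_{\ell<L}X_\ell$ converges, and the central limit theorem holds with this limit as variance \cite[Theorem 21.1]{Bil}.

\item\label{T4} Two laws with relative entropy $\mathsf K$ are at total variation distance at most $1-\frac12e^{-\mathsf K}$ \cite[Lemma 2.6]{Tsy}.
\end{enumerate}

\section{Main results}\label{sec:main}

Let $C_0(L)=\iint\kappa_L(\langle x,y\rangle)\di x\di y$, which tends to $b$, and
\[
\widehat T_{L,n}=\frac{T_{L,n}-\int T_{L,n}\di x}{\sqrt{1-C_0(L)}},\qquad F_{L,n}=\int_{\S^d}\varphi(\widehat T_{L,n}(x))\di x .
\]
Define $F_L$ in the same way from $T_L$. We write $\varphi_k=\E[\varphi(Z)H_k(Z)]/k!$ for the Hermite coefficients, so that $\E F_L=\varphi_0$. The expression $L,n\to\infty$ refers to an arbitrary sequence along which both parameters diverge.

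\begin{theorem}[Local functionals]\label{thm:local}
Let $\varphi$ be measurable and of polynomial growth, with $\varphi_2\ne0$. Set $v_{L,n}=\Var F_L+\varphi_2^2\varsigma^2/n$. As $L,n\to\infty$, the bounded Lipschitz distance between the laws of
\[
\frac{F_{L,n}-\varphi_0}{\sqrt{v_{L,n}}}\qquad\text{and}\qquad\frac{F_L-\varphi_0+\varphi_2\varsigma\,n^{-1/2}Z}{\sqrt{v_{L,n}}}
\]
tends to zero, where $Z$ is independent of $F_L$.
\end{theorem}

This applies to the excursion volume $\varphi=\mathbf 1_{[u,\infty)}$ for every $u\ne0$. For $\varphi_2\neq0$, Theorem 3.8 of \cite{DMM} states the following. If $d\le4\nu$, the standardized $F_L$ is asymptotically Gaussian. If $d>4\nu$, then $\Var F_L\asymp\lambda^{2L}$ and the standardized $F_L$ converges in law to a non-Gaussian element $\mathcal R$ of the second chaos. We use that theorem only for the next corollary, which is now immediate.

\begin{corollary}
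Let $L,n\to\infty$. If $d\le4\nu$, then $(F_{L,n}-\varphi_0)/\sqrt{v_{L,n}}\overset d\to Z$. If $d>4\nu$, put $L_c=\log n/(2\log(1/\lambda))$. Then:
\begin{enumerate}[label=(\roman*)]
\item if $L-L_c\to-\infty$, then $(F_{L,n}-\varphi_0)/\sqrt{\Var F_L}\overset d\to\mathcal R$;
\item if $n\Var F_L\to t\in(0,\infty)$, then $\sqrt n(F_{L,n}-\varphi_0)\overset d\to\sqrt t\,\mathcal R+\varphi_2\varsigma Z$, with independent summands;
\item if $L-L_c\to+\infty$, then $\sqrt n(F_{L,n}-\varphi_0)\overset d\to\varphi_2\varsigma Z$.
\end{enumerate}
\end{corollary}

We turn to boundary volumes. Let $\mathfrak c_d$ be the expected norm of a standard Gaussian vector in $\R^d$.

\begin{theorem}[Boundary volume]\label{thm:boundary}
There are $a\in\R$ and numbers
\[
\gamma_n=\frac12\log\chi+\frac{a-s^2/2}{n}+O(n^{-3/2})
\]
such that, for every $u\in\R$ and as $L,n\to\infty$,
\[
\log\E\,\cV_{L,n}(u)=\log\big(\mathfrak c_d\,p_1(u)\big)+L\Big(\frac12\log\chi+\frac an+O(n^{-3/2})\Big)+o(1),
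\]
and the following conclusions hold.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Log-normal case.} If $L/n\to\tau\in[0,\infty)$, then
\[
\frac{\cV_{L,n}(u)}{\E\,\cV_{L,n}(u)}\overset d\longrightarrow\frac{p_{1-b}(u-\sqrt b\,Z_0)}{p_1(u)}\exp\Big(s\sqrt\tau\,Z-\frac{s^2\tau}2\Big).
\]
\item \textbf{Very deep case.} If $L/n\to\infty$, then $\cV_{L,n}(u)/\E\,\cV_{L,n}(u)\to0$ in probability and
\[
\frac{\log\cV_{L,n}(u)-\gamma_nL}{s\sqrt{L/n}}\overset d\longrightarrow Z .
\]
\end{enumerate}
\end{theorem}

At fixed width, let $\cV_{L,n}(u;\rho)$ be the integral of a function $\rho$ over the level set $\{T_{L,n}=u\}$. By the co-area formula, the superposition of all the level sets is the measure
\[
\cB_L(\rho)=\int_\R\cV_{L,n}(u;\rho)\di u=\int_{\S^d}\rho\,|\nabla T_{L,n}|\di x .
\]

\begin{theorem}[Fixed width]\label{thm:fixed}
There is $n_0$ such that, for every fixed $n\ge n_0$, the following holds as $L\to\infty$.
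\begin{enumerate}[label=(\roman*)]
\item \textbf{Growth.} Almost surely $L^{-1}\log\cB_L(1)\to\gamma_n$. Moreover $L^{-1/2}(\log\cB_L(1)-\gamma_nL)\overset d\to\tilde s_nZ$, where $\tilde s_n>0$ and $n\tilde s_n^2\to s^2$ as $n\to\infty$.
\item \textbf{Limit measure.} Almost surely $\cB_L/\cB_L(1)$ converges weakly to a random probability measure $\cM$ with full support. The same measure governs each level: for every $u$ and every continuous $\rho$, almost surely
\[
\cV_{L,n}(u;\rho)-\cM(\rho)\,\cV_{L,n}(u)=o(\cB_L(1)).
\]
\item \textbf{Dimension.} Let $\eps>0$ and $n\ge n_0(\eps)$. Almost surely, for $\cM$-almost every $x$,
\[
d-\frac{D+\eps}n\le\liminf_{\delta\to0}\frac{\log\cM(B(x,\delta))}{\log\delta}\le\limsup_{\delta\to0}\frac{\log\cM(B(x,\delta))}{\log\delta}\le d-\frac{D-\eps}n .
\]
\end{enumerate}
\end{theorem}

In particular \cite[Proposition 2.3]{Fal}, $\cM$ is carried by a set of Hausdorff dimension at most $d-(D-\eps)/n$, and it vanishes on sets of dimension less than $d-(D+\eps)/n$. For large $n$ it is singular with respect to the volume.

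\begin{proof}[Sketch of the proofs of Theorems~\ref{thm:boundary} and~\ref{thm:fixed}]
The boundary volume is essentially the integral, over the unit tangent vectors of $\S^d$, of the factor by which the network stretches them. Each layer multiplies this factor by $\sqrt\chi$ and by a random correction of variance about $s_1^2/n$. Two distant inputs have correlation $b>0$, so their corrections have covariance $s^2/n$. This shared part survives integration and accumulates over the layers, which gives the log-normal law. The remaining variance $(s_1^2-s^2)/n$ is local. Two inputs at distance $\delta$ share it during $2\log(1/\delta)/\log\chi$ layers, and so it generates a multiplicative cascade on the sphere.
\end{proof}

\begin{remark}[Scope]
The results require Gaussian weights, a positive bias variance and Assumption~\ref{ass}. They do not cover the low-disorder and sparse regimes, and Theorem~\ref{thm:local} does not cover Hermite ranks larger than $2$.
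\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{The chain of Gram matrices}

Let $\bar q=\Gamma+\|\sigma\|_\infty^2$. A \emph{marked point} is a pair $\xi=(h,v)$ of vectors of $\R^{n+1}$ with $\Gamma\le|h|^2\le\bar q$ and $|v|=1$. Its \emph{type} $\theta=(q,t)=(|h|^2,\langle h,v\rangle)$ lies in the compact convex set $\Theta=\{\Gamma\le q\le\bar q,\ t^2\le q\}$. Put $\theta_*=(1,0)$. A layer $N$ with matrix $W$ sends $\xi$ to
\[
\xi_1=\big(N(h),\ \mathrm DN(h)v/w\big),\qquad w=|\mathrm DN(h)v| .
\]
A subscript $k$ denotes the value of a quantity after $k$ layers.

For finitely many marked points $(h_i,v_i)$, let $\Sigma$ be the Gram matrix of all these vectors. The rows of $(Wh_i,Wv_i)_i$ are $n$ independent samples from $\mathcal N(0,\Sigma)$, and $\Sigma_1$ is a function of them. Thus $(\Sigma_k)$ is a Markov chain. Let $\Sigma_*$ be the Gram matrix for which $|h_i|=1$, $\langle h_i,h_j\rangle=b$ for $i\neq j$, and the $v_i$ are orthonormal and orthogonal to every $h_j$. It is positive definite and invariant under permutations of the points. For two marked points set
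\[
r=|h-h'|,\qquad U=\frac{|\Sigma-\Sigma_*|}{r}.
\]
Since $r$ is bounded, and positive at $\Sigma_*$,
\begin{equation}\label{eq:U}
c|\Sigma-\Sigma_*|\le U\le C/r,\qquad 1/r\le C(1+U).
\end{equation}

The next three lemmas are proved in Section~\ref{sec:aux}. The first two are uniform in the marked points.

\begin{lemma}[One layer]\label{lem:one}
There is a smooth function $\psi:\Theta\to(0,\infty)$ with $\psi(\theta_*)=1$ such that the weight
\[
\omega(\xi)=\frac{w\,\psi(\theta_1)}{\sqrt\chi\,\psi(\theta)}
\]
satisfies $\|\omega^{\pm1}-1\|_p\le C_pn^{-1/2}$ and
\[
n\,\E[\omega(\xi)-1]=a(\theta)+O(n^{-1/2}),\qquad n\,\E[(\omega(\xi)-1)(\omega(\xi')-1)]=\varrho(\Sigma)+O(n^{-1/2}).
\]
The functions $a(\cdot)$ and $\varrho$ are Lipschitz and do not depend on $n$. We have $\varrho(\Sigma_*)=s^2$, and $\varrho(\Sigma)=s_1^2$ when $\xi=\xi'$ has type $\theta_*$.
\end{lemma}

The constant in Theorem~\ref{thm:boundary} is $a=a(\theta_*)$.

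\begin{lemma}[Drift inequalities]\label{lem:drift}
Consider two marked points with $r>0$.
\begin{enumerate}[label=(\alph*)]
\item There is $k_0$ such that
\[
\|U(\Sigma_{k_0})\|_p\le\tfrac12U(\Sigma)+C_pn^{-1/2},\qquad\|U(\Sigma_1)\|_p\le C_p(U(\Sigma)+n^{-1/2}).
\]
\item For $\eps\in(0,\frac12)$ there are an integer $k$ and a function $H(\Sigma)$, comparable to $r+|v-v'|$ up to constants depending on $\eps$, such that for $n\ge n_0(\eps)$
\[
\|1/r_k\|_2\le\tfrac12\chi^{-(1-\eps)k/2}/r+C_\eps,\qquad\|H(\Sigma_k)\|_2\le\tfrac12\chi^{(1+\eps)k/2}H(\Sigma).
\]
Moreover $\|1/r_1\|_2\le C/r$ and $\|H(\Sigma_1)\|_2\le C_\eps H(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Error of the kernel]\label{lem:kernel}
Let $\Delta(x,y)=K_L(x,y)-\kappa_L(\langle x,y\rangle)$.
\begin{enumerate}[label=(\alph*)]
\item For all $\eps\in(0,1)$, $L\ge1$ and $x\ne y$,
\[
\|\Delta(x,y)\|_p\le C_{p,\eps}\,n^{-1/2}|x-y|^{-\eps},\qquad\|\Delta(x,x)\|_p\le C_pn^{-1/2}.
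\]
\item For distinct points $x_1,\dots,x_m$ and $L,n\to\infty$, the array $\sqrt n\,\Delta(x_i,x_j)$ converges in law to a centred Gaussian array. Its diagonal entries are $A+A_i$ and its other entries are $B+B_i+B_j+B_{ij}$. Here $(A,B)$, the pairs $(A_i,B_i)$ and the variables $B_{ij}=B_{ji}$ are independent, with laws that depend neither on the indices nor on the points. Moreover
\[
\Var(A-B)=(1-b)^2\varsigma_0^2,\qquad\Var B_{ij}=(1-b)^2\varsigma_2^2 .
\]
\end{enumerate}
\end{lemma}

\subsection{Local functionals}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Given $\cF_L$, the field $\widehat T_{L,n}$ is centred Gaussian with covariance $\widehat K=\widehat\kappa+\widehat\Delta$. Here $\widehat\kappa=(\kappa_L-C_0(L))/(1-C_0(L))$, and $\widehat\Delta$ is obtained by centring $\Delta$ in both variables and dividing by $1-C_0(L)$. The bounds of Lemma~\ref{lem:kernel}(a) hold for $\widehat\Delta$. We identify kernels with operators on $L^2(\S^d)$ and put $\beta^2=\tr\widehat\kappa^2+1/n$. Then $\beta\to0$. Since the first chaos of $F_L$ vanishes and $\varphi_2\ne0$, we have $v_{L,n}\asymp\beta^2$.

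\smallskip\noindent\emph{Step 1: the perturbation.} By Lemma~\ref{lem:kernel}, each joint moment of $\sqrt n\Delta$ at distinct points converges. Choosing $\eps$ small, it is dominated by an integrable function of the points. Hence moments of integrals of $\sqrt n\Delta$ converge to the corresponding moments of the limiting array, each integration variable being a new index. Off the diagonal, double centring leaves only $B_{ij}/(1-b)$. This gives
\begin{equation}\label{eq:pert}
\sqrt n\int\widehat\Delta(x,x)\di x\overset d\to\varsigma_0Z,\qquad n\tr\widehat\Delta^2\overset{L^2}\to\varsigma_2^2,\qquad n^2\,\E\tr\widehat\Delta^4\to0 .
\end{equation}
In particular $\|\widehat\Delta\|_{\rm op}=o_{\mathbb P}(\beta)$. Likewise $n\E[\widehat\Delta(x_1,x_2)\widehat\Delta(x_3,x_4)]\to0$ in $L^2((\S^d)^4)$. By Cauchy--Schwarz, $\E(\tr\widehat\kappa\widehat\Delta)^2=o(\beta^4)$, and so
\begin{equation}\label{eq:trace}
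\tr\widehat K^2=\tr\widehat\kappa^2+\varsigma_2^2/n+o_{\mathbb P}(\beta^2).
\end{equation}

\noindent\emph{Step 2: the conditional chaotic expansion.} Let $q_x=\widehat K(x,x)\le C$ and $X(x)=\widehat T_{L,n}(x)/\sqrt{q_x}$, and let $R$ be the conditional covariance of $X$. Let $\varphi_k(q)$ be the Hermite coefficients of $\varphi(\sqrt q\,\cdot)$. They are bounded on $[0,C]$ and smooth near $q=1$, with $\varphi_0'(1)=\varphi_2$. Then
\[
F_{L,n}=\sum_{k\ge0}F[k],\qquad F[k]=\int\varphi_k(q_x)H_k(X(x))\di x,
\]
where points with $q_x=0$ contribute only to $F[0]$. Set $\mathsf e=|R-\widehat\kappa|+|q_x-1|+|q_y-1|$. Since $|R-\widehat K|\le|1-\sqrt{q_xq_y}|$, we have $\|\mathsf e\|_p\le C_{p,\eps}n^{-1/2}|x-y|^{-\eps}$. Take $\eps=1/4$. Then
\[
\|R(x,y)\|_5\le\mathsf g(x,y):=|\widehat\kappa(x,y)|+Cn^{-1/2}|x-y|^{-1/4},\qquad\iint\mathsf g^2\le C\beta^2 .
\]

Taylor's formula gives $F[0]=\varphi_0+\varphi_2\int\widehat\Delta(x,x)\di x+O_{\mathbb P}(1/n)$. Let $S=\varphi_2\int(\widehat T_{L,n}(x)^2-q_x)\di x$. Because $\int\widehat T_{L,n}=0$,
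\[
F[1]=\int(\varphi_1(q_x)-\varphi_1\sqrt{q_x})X(x)\di x,\qquad F[2]-S=\int(\varphi_2(q_x)-\varphi_2q_x)H_2(X(x))\di x .
\]
The coefficients are $O(|q_x-1|)$. Both variables therefore have second moment at most $Cn^{-1}\iint\mathsf g=o(\beta^2)$.

For $k\ge3$ we have $\Var(F[k]\mid\cF_L)=k!\iint\varphi_k(q_x)\varphi_k(q_y)R^k$. This differs from its infinite-width value $k!\,\varphi_k^2\iint\widehat\kappa^k$ by at most $C_k\iint(\widehat\kappa^2\mathsf e+\mathsf e^3)$. By H\"older's inequality with exponents $4/3$ and $4$, and $|\widehat\kappa|\le1$, the mean of this bound is $O(n^{-1/2}\beta^{3/2}+n^{-3/2})=o(\beta^2)$. Next, $\E\varphi(\sqrt qZ)^2$ is smooth near $q=1$, so
\[
\sum_{k>N}k!\,\varphi_k(q)^2\le\delta_N+C_N|q-1|,\qquad\delta_N\to0 .
\]
Using $|R|^k\le R^2$, the tail $\sum_{k>N}F[k]$ has second moment at most $C\delta_N\beta^2+o(\beta^2)$.

\smallskip\noindent\emph{Step 3: asymptotic independence.} Given $\cF_L$, write $F[k]=I_k(f_k)$. For $k\ge3$ and $1\le j<k$, one of $j$ and $k-j$ is at least $2$. Therefore
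\[
\E\|f_k\otimes_jf_k\|^2\le C_k\int\mathsf g(x_1,x_2)^2\,\mathsf g(x_3,x_4)^2\,\mathsf g(x_1,x_3)\di x_1\cdots\mathrm dx_4\le C_k\beta^5,
\]
where we used that $\mathsf g$ is rotation invariant. We apply \ref{T2} conditionally on $\cF_L$, and also to $F_L$, and then let $N\to\infty$. With $\mathsf v=\sum_{k\ge3}k!\,\varphi_k^2\iint\widehat\kappa^k$ and $S_\infty$ the second chaos of $F_L$, we obtain
\begin{align*}
\E\big[e^{it(F_{L,n}-F[0])/\beta}\mid\cF_L\big]&=\E\big[e^{itS/\beta}\mid\cF_L\big]\,e^{-t^2\mathsf v/(2\beta^2)}+o_{\mathbb P}(1),\\
\E e^{it(F_L-\varphi_0)/\beta}&=\E e^{itS_\infty/\beta}\,e^{-t^2\mathsf v/(2\beta^2)}+o(1).
\end{align*}

\noindent\emph{Step 4: the second chaos.} Let $e_j$ be the eigenvalues of $\widehat K$. Put $g(x)=-\frac12\log(1-2ix)-ix+x^2$, so that $|g'(x)|\le4x^2$. Then
\[
\log\E\big[e^{itS/\beta}\mid\cF_L\big]=-t^2\varphi_2^2\beta^{-2}\tr\widehat K^2+\sum_jg(t\varphi_2e_j/\beta).
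\]
By Weyl's inequality, replacing $\widehat K$ with $\widehat\kappa$ changes the last sum by at most
\[
C_t\beta^{-3}\|\widehat\Delta\|_{\rm op}(\tr\widehat K^2+\tr\widehat\kappa^2)=o_{\mathbb P}(1).
\]
Combining this with \eqref{eq:pert} and \eqref{eq:trace},
\[
\E e^{it(F_{L,n}-\varphi_0)/\beta}=\E e^{it(F_L-\varphi_0)/\beta}\exp\Big(-\frac{t^2\varphi_2^2(\varsigma_0^2+2\varsigma_2^2)}{2n\beta^2}\Big)+o(1).
\]
The comparison laws in the statement have unit variance, and so are tight. L\'evy's continuity theorem, applied along subsequences, concludes the proof.
\end{proof}

\subsection{The polymer measure}

Let $\Omega_\ell(\xi)$ be the product of the weights $\omega$ along the first $\ell$ layers. For a probability measure $\mu$ on marked points, define
\[
\cZ_\ell(\mu)=\int\Omega_\ell\di\mu,\qquad\mu_\ell(g)=\frac{\int g(\xi_\ell)\,\Omega_\ell(\xi)\,\mu(\mathrm d\xi)}{\cZ_\ell(\mu)},\qquad Y_\ell(\mu)=\frac{\cZ_{\ell+1}(\mu)}{\cZ_\ell(\mu)}=\mu_\ell(\omega).
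\]
Put $X_\ell(\mu)=\log Y_\ell(\mu)$. The \emph{energies} are $I(\mu,\mu')=\iint U\di\mu\di\mu'$ and $I(\mu)=I(\mu,\mu)$. All measures are evolved with the same layers.

Write $Y=Y_\ell(\mu)$ and $Y'=Y_\ell(\mu')$. Lemma~\ref{lem:one}, Jensen's inequality and \eqref{eq:U} give, conditionally on $\cF_\ell$,
\begin{equation}\label{eq:Y}
\begin{gathered}
\|Y^{\pm1}-1\|_p\le C_pn^{-1/2},\\
\big|n\E[Y-1]-a\big|+\big|n\E[(Y-1)(Y'-1)]-s^2\big|\le C\min\{1,\ I(\mu_\ell,\mu'_\ell)+n^{-1/2}\}.
\end{gathered}
\end{equation}

We need to control energies also under tilted laws. Fix $\alpha,\alpha'\in[-2,2]$ and set
\[
\Lambda_\ell=\cZ_\ell(\mu)^\alpha\cZ_\ell(\mu')^{\alpha'},\qquad\widetilde\E_\ell[\,\cdot\,]=\E[\Lambda_\ell\,\cdot\,]/\E\Lambda_\ell .
\]
The choice $\alpha=\alpha'=0$ gives the ordinary expectation.

\begin{proposition}[Delocalization]\label{prop:deloc}
Let $\mu^1,\mu^2\in\{\mu,\mu'\}$. Suppose that $G\ge0$ is a function of pairs with $\|G(\Sigma_k)\|_2\le AG(\Sigma)+B$ for all $\Sigma$. Then $G[\ell]:=\widetilde\E_\ell\iint G\di\mu^1_\ell\di\mu^2_\ell$ satisfies
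\begin{equation}\label{eq:tilt}
G[\ell+k]\le(1+C_kn^{-1/2})(A\,G[\ell]+B).
\end{equation}
In particular, for $n\ge n_0$ and $j\le\ell$,
\begin{equation}\label{eq:deloc}
\widetilde\E_\ell I(\mu^1_\ell,\mu^2_\ell)\le C\vartheta^{\ell-j}\,\widetilde\E_jI(\mu^1_j,\mu^2_j)+Cn^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Condition on $\cF_\ell$. Then
\[
\frac{\Lambda_{\ell+k}}{\Lambda_\ell}\iint G\di\mu^1_{\ell+k}\di\mu^2_{\ell+k}=\iint\Pi\,G(\Sigma_k)\di\mu^1_\ell\di\mu^2_\ell,
\]
where $\Pi$ is a product of at most $6k$ bounded powers of variables $\omega$ and $Y$. By H\"older's inequality, $\|\Pi\|_2\le1+C_kn^{-1/2}$. Similarly $\E[\Lambda_{\ell+k}/\Lambda_\ell\mid\cF_\ell]\ge1-C_kn^{-1/2}$. Cauchy--Schwarz gives \eqref{eq:tilt}. For \eqref{eq:deloc}, iterate it with $G=U$ and Lemma~\ref{lem:drift}(a).
\end{proof}

\begin{proposition}[Loss of memory]\label{prop:forget}
Let $\ff(\xi)$ be a function of the type of $\xi$ and of $(Wh,Wv)$. Assume that $\E|\ff(\xi)\ff(\xi')|\le C/r$ whenever $h$ and $h'$ have first coordinate $\sqrt\Gamma$. Take $W=W^{(\ell)}$. For $n\ge n_0$ and $\ell\ge1$,
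\[
\E|\mu_\ell(\ff)-\mu'_\ell(\ff)|+\E|X_\ell(\mu)-X_\ell(\mu')|\le C\vartheta^\ell\sqrt{n\,(1+I(\mu)+I(\mu'))}.
\]
\end{proposition}

\begin{proof}
Consider four marked points with distinct positions $h_i$. Let $P$ be the transition operator of their Gram matrix, and let
\[
P_\omega G(\Sigma)=\E\Big[G(\Sigma_1)\prod_{i=1}^4\omega(\xi^i)\Big].
\]
Let $\pi$ exchange the first two points, and call $G$ \emph{antisymmetric} if $G\circ\pi=-G$. Both operators preserve antisymmetry. Let $\cU$ be $\sqrt n$ times the sum of $U$ over the six pairs. By Lemma~\ref{lem:drift}(a), there is a constant $R>0$ with
\[
\|\cU(\Sigma_{k_0})\|_2\le\tfrac12\cU(\Sigma)+\tfrac14R .
\]

Suppose that $\cU(\Sigma)\le R$. Then $\Sigma$ and $\pi\Sigma$ are within $Cn^{-1/2}$ of the positive definite matrix $\Sigma_*$. The laws $\mathcal N(0,\Sigma)^{\otimes n}$ and $\mathcal N(0,\pi\Sigma)^{\otimes n}$ thus have bounded relative entropy. By \ref{T4}, the laws of $\Sigma_{k_0}$ started from $\Sigma$ and from $\pi\Sigma$ are at total variation distance at most $1-c_0$, with $c_0>0$ independent of $n$. Put $\beta=c_0/(2R)$ and $\|G\|_*=\sup|G|/(1+\beta\cU)$.

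Let $G$ be antisymmetric with $\|G\|_*\le1$. If $\cU(\Sigma)\le R$, then
\[
|P^{k_0}G(\Sigma)|=\tfrac12|P^{k_0}G(\Sigma)-P^{k_0}G(\pi\Sigma)|\le1-c_0+\beta R=1-c_0/2 .
\]
If $\cU(\Sigma)>R$, then
\[
|P^{k_0}G(\Sigma)|\le1+\tfrac34\beta\,\cU(\Sigma)\le\frac{1+3\beta R/4}{1+\beta R}\,(1+\beta\,\cU(\Sigma)).
\]
Finally, Cauchy--Schwarz gives $\|(P_\omega^{k_0}-P^{k_0})G\|_*\le Cn^{-1/2}$ and $\|P_\omega G\|_*\le C$. So for $n\ge n_0$ and all antisymmetric $G$,
\begin{equation}\label{eq:gap}
\|P_\omega^\ell G\|_*\le C\vartheta^\ell\|G\|_* .
\end{equation}

Now take $G=\E[(\ff(\xi^1)-\ff(\xi^2))(\ff(\xi^3)-\ff(\xi^4))]$. Set $G=0$ on the Gram matrices that do not arise from points with first coordinates $\sqrt\Gamma$; these are never visited after the first step. Then $G$ is antisymmetric, and $\|G\|_*\le C$ by \eqref{eq:U}. The variable $\mathcal D=\cZ_\ell(\mu)\cZ_\ell(\mu')(\mu_\ell(\ff)-\mu'_\ell(\ff))$ satisfies
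\[
\E\mathcal D^2=\int P_\omega^\ell G\ \mathrm d(\mu\otimes\mu'\otimes\mu\otimes\mu')\le C\vartheta^\ell\sqrt n\,\big(1+I(\mu)+I(\mu')+I(\mu,\mu')\big).
\]
The kernel $1/r$ is a mixture of Gaussian kernels, hence positive definite. With \eqref{eq:U}, this gives $I(\mu,\mu')\le C(1+I(\mu)+I(\mu'))$.

By \eqref{eq:Y}, $\|1/\cZ_\ell\|_4\le(1+Cn^{-1/2})^\ell$. For large $n$ this growth is absorbed by $\vartheta^{\ell/2}$, and Cauchy--Schwarz gives the first bound. For the second, take $\ff=\omega$ and use
\[
|X_\ell(\mu)-X_\ell(\mu')|\le|\mathcal D|\Big(\frac1{\cZ_{\ell+1}(\mu)\cZ_\ell(\mu')}+\frac1{\cZ_\ell(\mu)\cZ_{\ell+1}(\mu')}\Big).\qedhere
\]
\end{proof}

Let $\sm$ be the uniform law on pairs $(x,e)$, where $x\in\S^d$ and $e$ is a unit tangent vector at $x$. These are marked points of type $\theta_*$, and $I(\sm)<\infty$ because $d\ge2$. We write $\cZ_\ell$, $Y_\ell$, $X_\ell$ when the measure is $\sm$.

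\begin{proposition}[Free energy]\label{prop:free}
For $n\ge n_0$ there is $g_n=(a-s^2/2)/n+O(n^{-3/2})$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\log\E\cZ_L=L(a/n+O(n^{-3/2}))+O(1/n)$;
\item $\sqrt{n/L}\,(\log\cZ_L-g_nL)\overset d\to sZ$ as $L,n\to\infty$;
\item for fixed $n$, $L^{-1}\log\cZ_L\to g_n$ almost surely and $L^{-1/2}(\log\cZ_L-g_nL)\overset d\to\tilde s_nZ$, where $n\tilde s_n^2\to s^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Tilt by $\Lambda_\ell=\cZ_\ell$. By \eqref{eq:Y} and \eqref{eq:deloc},
\[
\E\cZ_{\ell+1}/\E\cZ_\ell=\widetilde\E_\ell Y_\ell=1+a/n+O(\vartheta^\ell/n+n^{-3/2}).
\]

(b) Let $D_\ell=\E[X_\ell\mid\cF_\ell]$. Expanding the logarithm and using \eqref{eq:Y},
\begin{equation}\label{eq:X}
|nD_\ell-(a-s^2/2)|+|n\Var(X_\ell\mid\cF_\ell)-s^2|\le C\min\{1,\ I(\sm_\ell)+n^{-1/2}\}.
\end{equation}
Also $\|X_\ell\|_4\le Cn^{-1/2}$. Since $\E I(\sm_\ell)\le C(\vartheta^\ell+n^{-1/2})$, the martingale $M_L=\sum_{\ell<L}(X_\ell-D_\ell)$ satisfies $\sqrt{n/L}\,M_L\overset d\to sZ$ by the martingale central limit theorem \cite[Corollary 3.1]{HH}.

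Extend the layers to an i.i.d.\ sequence indexed by $\mathbb Z$. Let $X_\ell^{(k)}$ be the increment at layer $\ell$ when $\sm$ is started at layer $\ell-k$, so that $X_\ell=X_\ell^{(\ell)}$. Propositions~\ref{prop:deloc} and~\ref{prop:forget} give
\begin{equation}\label{eq:restart}
\E|X_\ell^{(k)}-X_\ell^{(k')}|\le C\sqrt n\,\vartheta^k,\qquad k\le k' .
\end{equation}
Hence $\E X_\ell$ has a limit $g_n$, whose expansion follows from \eqref{eq:X}, and
\[
\sum_{\ell\ge0}|\E D_\ell-g_n|\le C\sum_{\ell\ge0}\min\{\vartheta^\ell/n+n^{-3/2},\ \sqrt n\,\vartheta^\ell\}\le C/n .
\]
The variable $X_\ell^{(k)}$ is independent of $\cF_{\ell-k}$, and $|D_{\ell-k}|\le C/n$. Therefore
\[
|\Cov(D_\ell,D_{\ell-k})|\le C\min\{n^{-2},\ \vartheta^k\}.
\]
Summing these bounds,
\begin{equation}\label{eq:doob}
\|\log\cZ_L-g_nL-M_L\|_2\le C\sqrt{L\log n}\,/n ,
\end{equation}
which proves (b).

(c) By \eqref{eq:restart} and the bound on fourth moments, $X_\ell^{(k)}$ converges exponentially fast in $L^2$ to a stationary sequence $X_\ell^{(\infty)}$. In particular $\sum_\ell\|X_\ell-X_\ell^{(\infty)}\|_2<\infty$. The ergodic theorem and \ref{T3} give the two limits, with $\tilde s_n^2=\lim_LL^{-1}\Var\log\cZ_L$. By \eqref{eq:X} and \eqref{eq:doob}, $n\tilde s_n^2\to s^2$.
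\end{proof}

\subsection{Limit theorems for the boundary volume}

Define test functions of the last layer by
\[
\ff(\xi)=\frac{|\langle\eta,v\rangle|}{\psi(\theta)},\qquad\ff_u^\delta(\xi)=\ff(\xi)\,\frac{\mathbf 1\{|\langle\eta,h\rangle-u|<\delta\}}{2\delta}.
\]
For a bounded $\rho\ge0$ with $\bar\rho=\int\rho\di x>0$, let $\sm^\rho=\rho\,\sm/\bar\rho$. The gradient $|\nabla T_{L,n}(x)|$ is $c_d=\mathfrak c_d\sqrt{\pi/2}$ times the average over $e$ of $|\partial_eT_{L,n}(x)|=\chi^{L/2}\Omega_L\ff(\xi_L)$.

For $L\ge1$ the output contains an independent Gaussian constant. By Sard's theorem, $u$ is then almost surely a regular value. For continuous $\rho$, the co-area formula gives
\begin{equation}\label{eq:rep}
\begin{aligned}
\cB_L(\rho)&=c_d\chi^{L/2}\bar\rho\,\cZ_L(\sm^\rho)\,\sm^\rho_L(\ff),\\
\cV_{L,n}(u;\rho)&=c_d\chi^{L/2}\bar\rho\,\cZ_L(\sm^\rho)\,R^\rho_L,\qquad R_L^\rho=\lim_{\delta\to0}\sm_L^\rho(\ff_u^\delta).
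\end{aligned}
\end{equation}
We write $R_L$ when $\rho=1$.

Suppose that $h,h'$ have first coordinate $\sqrt\Gamma$. Their Gram matrix $K$ has $\det K\ge\Gamma r^2$. Given $(\langle\eta,h\rangle,\langle\eta,h'\rangle)=\mathbf u$, the variables $\langle\eta,v\rangle$ and $\langle\eta,v'\rangle$ have variance at most $1$ and squared mean at most $\mathbf u^\top K^{-1}\mathbf u$. Multiplying by the Gaussian density of $\mathbf u$, we get, uniformly in $\delta$ and $u$,
\begin{equation}\label{eq:KR}
\E[\ff_u^\delta(\xi)\ff_u^\delta(\xi')]\le C/r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $\gamma_n=\frac12\log\chi+g_n$. Put $\bar h=\int h\di\sm_L$ and $\zeta=\langle\eta,\bar h/|\bar h|\rangle$. This is a standard Gaussian variable independent of $\cF_L$. Let $G=\sqrt{2/\pi}\,p_{1-b}(u-\sqrt b\,\zeta)$. We claim that
\begin{equation}\label{eq:last}
\E(R_L-G)^2\to0\qquad\text{as }L,n\to\infty .
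\end{equation}
By Fatou's lemma, and dominated convergence based on \eqref{eq:KR},
\[
\E[(R_L-G)^2\mid\cF_L]\le\iint k_2\di\sm_L\di\sm_L-2\int k_1\di\sm_L+\E G^2 .
\]
Here $k_2$ and $k_1$ are the limits, as $\delta\to0$, of the expectations in $\eta$ of $\ff_u^\delta(\xi)\ff_u^\delta(\xi')$ and of $\ff_u^\delta(\xi)G$.

The function $k_2(\Sigma)$ is bounded by $C(1+U)$. It is continuous at $\Sigma_*$, where it equals $\E G^2$. The function $k_1$ is a bounded continuous function of the Gram matrix of $(h,v,\bar h/|\bar h|)$. It equals $\E G^2$ when $\theta=\theta_*$, $|\bar h|^2=\langle h,\bar h\rangle=b$ and $\langle v,\bar h\rangle=0$. Averaging over $\xi'$ shows that these identities hold up to errors $C\int U(\xi,\xi')\,\sm_L(\mathrm d\xi')+CI(\sm_L)$. Since $\E I(\sm_L)\to0$ by \eqref{eq:deloc}, the claim follows.

By \eqref{eq:KR}, the variables $\sm_L(\ff^\delta_u)$ are uniformly integrable given $\cF_L$. So $\E[R_L\mid\cF_L]=\int k_0(\theta)\di\sm_L$, where $k_0$ is continuous on $\Theta$ and $k_0(\theta_*)=\sqrt{2/\pi}\,p_1(u)$. Applying \eqref{eq:deloc} with the tilt $\Lambda_\ell=\cZ_\ell$, and then \eqref{eq:rep} and \eqref{eq:last}, we get
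\begin{align*}
\E\,\cV_{L,n}(u)&=\mathfrak c_d\chi^{L/2}\,\E\cZ_L\,\big(p_1(u)+o(1)\big),\\
\cV_{L,n}(u)&=\mathfrak c_d\chi^{L/2}\,\cZ_L\,\big(p_{1-b}(u-\sqrt b\,\zeta)+o_{\mathbb P}(1)\big).
\end{align*}
As $\zeta$ is independent of $\cZ_L$, all the assertions follow from Proposition~\ref{prop:free}(a),(b).
\end{proof}

\subsection{Fixed width and infinite depth}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(i),(ii)]
Jensen's inequality gives $\log\sm_L(\ff)\ge\sm_L(\log\ff)$, and $\sm_L(\ff)$ has bounded moments. Hence $\|\log\sm_L(\ff)\|_4\le C$. By Borel--Cantelli, $\log\sm_L(\ff)=o(\sqrt L)$ almost surely. Part (i) now follows from \eqref{eq:rep} and Proposition~\ref{prop:free}(c).

Define probability measures on $\S^d$ by $\cM_L(\rho)=\bar\rho\,\cZ_L(\sm^\rho)/\cZ_L$. Then
\begin{equation}\label{eq:ML}
\log\cM_L(\rho)=\log\bar\rho+\sum_{\ell<L}\big(X_\ell(\sm^\rho)-X_\ell\big).
\end{equation}
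By Proposition~\ref{prop:forget}, $\cM_L(\rho)$ converges almost surely, and exponentially fast, to a positive limit. Let $\rho$ range over a countable dense family of non-negative continuous functions, containing one supported in each ball of a countable basis. It follows that $\cM_L$ converges weakly to a measure $\cM$ of full support.

Proposition~\ref{prop:forget} applies to $\ff$, and by \eqref{eq:KR} to $\ff_u^\delta$, uniformly in $\delta$. With Fatou's lemma, it shows that $\sm_L^\rho(\ff)-\sm_L(\ff)$ and $R_L^\rho-R_L$ are almost surely exponentially small. Also $R_L=O(L^2)$ almost surely, because $\E R_L\le C$. Part (ii) follows from the identities
\[
\frac{\cB_L(\rho)}{\cB_L(1)}=\cM_L(\rho)\frac{\sm_L^\rho(\ff)}{\sm_L(\ff)},\qquad
\frac{\cV_{L,n}(u;\rho)-\cM(\rho)\cV_{L,n}(u)}{\cB_L(1)}=\frac{\cM_L(\rho)R_L^\rho-\cM(\rho)R_L}{\sm_L(\ff)}
\]
and linearity in $\rho$.
\end{proof}

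\begin{proof}[Proof of Theorem~\ref{thm:fixed}(iii)]
Fix a small $\eps>0$, a width $n\ge n_0(\eps)$ and $\alpha\in[\frac12,2]$. For a large integer $k$, let $\delta=\chi^{-k/2}$. Let $\mathfrak B_k$ be the family of open balls of radius $2\delta$ centred on a maximal $\delta$-separated subset of $\S^d$. It has $O(\delta^{-d})$ elements. Choose an integer $C_1\ge3$, independent of $n$ and $\eps$, such that $m=C_1k$ satisfies $\vartheta^m\le\delta^{d+2}$, with $\vartheta$ as in Proposition~\ref{prop:forget}.

\smallskip\noindent\emph{Step 1: reduction to depth $m$.} For $B\in\mathfrak B_k$ and $\rho=\mathbf 1_B$ we have $I(\sm^\rho)\le C/\delta$. By Proposition~\ref{prop:forget},
\[
\E\sum_{B\in\mathfrak B_k}\sum_{\ell\ge m}|X_\ell(\sm^{\mathbf 1_B})-X_\ell|\le C\sqrt n\,\delta .
\]
This is summable in $k$. By \eqref{eq:ML}, almost surely, for all large $k$ and all $B\in\mathfrak B_k$,
\begin{equation}\label{eq:red}
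\cM(B)\le\liminf_L\cM_L(B)\le3\cM_m(B).
\end{equation}
Let $e_1,\dots,e_d$ be an orthonormal frame on $B$ with Lipschitz constant at most $C$. Let $\mu^{B,j}$ be the law of $(x,e_j(x))$ for $x$ uniform in $B$. The derivative $\partial_eh_m$ is linear in $e$, and $\psi$ is bounded above and below. Hence
\begin{equation}\label{eq:frame}
\cM_m(B)\le C\delta^d\sum_{j=1}^d\cZ_m(\mu^{B,j})/\cZ_m .
\end{equation}

\noindent\emph{Step 2: a moment estimate.} Fix $\mu=\mu^{B,j}$ and tilt by $\Lambda_\ell=(\cZ_\ell(\mu)/\cZ_\ell)^\alpha$. Put $S_\ell=n\E[(Y_\ell(\mu)-1)^2\mid\cF_\ell]$, which is bounded. A second-order expansion and \eqref{eq:Y} give
\[
\E\Big[\Big(\frac{Y_\ell(\mu)}{Y_\ell}\Big)^\alpha\,\Big|\,\cF_\ell\Big]=1+\frac{\alpha(\alpha-1)}{2n}(S_\ell-s^2)+\frac1n\,O\big(\min\{1,\ I(\sm_\ell)+I(\mu_\ell,\sm_\ell)+n^{-1/2}\}\big).
\]
Since $I(\mu,\sm)\le C$, \eqref{eq:deloc} shows that both energies have tilted mean at most $C(\vartheta^\ell+n^{-1/2})$. Therefore
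\begin{equation}\label{eq:Lam}
\log\E\Lambda_m=\frac{\alpha(\alpha-1)}{2n}\sum_{\ell<m}(\widetilde\E_\ell S_\ell-s^2)+O(1/n+mn^{-3/2}).
\end{equation}
We split the sum into three ranges.

Let first $\ell\le(1-\eps)k$. By Lemma~\ref{lem:one},
\[
|S_\ell-s_1^2|\le C\Big(I(\mu_\ell,\sm_\ell)+\iint(r+|v-v'|)\di\mu_\ell\di\mu_\ell+n^{-1/2}\Big).
\]
At time $0$ the double integral is at most $C\delta$. By Lemma~\ref{lem:drift}(b) and \eqref{eq:tilt}, its tilted mean at time $\ell$ is at most $C_\eps\chi^{(1+\eps)\ell/2}\delta\le C_\eps\chi^{-\eps^2k/2}$.

Next let $\ell\ge\ell_1:=\lceil k/(1-\eps)\rceil$. At time $0$ we have $\iint r^{-1}\di\mu\di\mu\le C/\delta$. Lemma~\ref{lem:drift}(b), \eqref{eq:tilt} and \eqref{eq:U} give
\[
\widetilde\E_{\ell_1}I(\mu_{\ell_1})\le C_\eps\big(1+\chi^{-(1-\eps)\ell_1/2}/\delta\big)\le C_\eps .
\]
By \eqref{eq:Y} and \eqref{eq:deloc}, $|\widetilde\E_\ell S_\ell-s^2|\le C_\eps\vartheta^{\ell-\ell_1}+Cn^{-1/2}$.

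The remaining range has $O(\eps k+1)$ terms, each of them bounded. Since $n^{-1/2}\le\eps$, we conclude from \eqref{eq:Lam} that
\[
\log\E\Lambda_m\le\frac{\alpha(\alpha-1)(s_1^2-s^2)+C\eps}{2n}\,k+C_\eps .
\]

\noindent\emph{Step 3: local dimensions.} Recall that $k=2\log(1/\delta)/\log\chi$. By \eqref{eq:red}, \eqref{eq:frame}, Markov's inequality and Borel--Cantelli, almost surely, for all large $k$,
\[
\sum_{B\in\mathfrak B_k}\cM(B)^\alpha\le\delta^{(\alpha-1)(d-\alpha D/n)-C\eps/n}.
\]
Take $\alpha=1\pm\sqrt\eps$. The balls with $\cM(B)\ge\delta^t$ have total mass at most $\delta^{-t\sqrt\eps}\sum\cM(B)^{1+\sqrt\eps}$. This is summable in $k$ if $t<d-(D+C\sqrt\eps)/n$. The balls with $\cM(B)\le\delta^t$ have total mass at most $\delta^{t\sqrt\eps}\sum\cM(B)^{1-\sqrt\eps}$. This is summable if $t>d-(D-C\sqrt\eps)/n$.

So $\cM$-almost every $x$ belongs to only finitely many balls of either kind. For every $x$ there is $B\in\mathfrak B_k$ with $B(x,\delta)\subset B\subset B(x,3\delta)$. The assertion follows, with $C\sqrt\eps$ in place of $\eps$.
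\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{The mean-field dynamics}

For $h\ne h'$, let $(q,t)$ be the type of the marked point $(h,(h'-h)/r)$. We call $(q,t,r)$ the \emph{chord coordinates} of the pair. Let $(z,y)$ be centred Gaussian with $\E z^2=q$, $\E zy=t$ and $\E y^2=1$. Put
\[
\mathsf d=y\int_0^1\sigma'(z+\rho ry)\di\rho,\qquad\text{so that}\qquad\sigma(z+ry)-\sigma(z)=r\,\mathsf d .
\]
Let $\mathbf X=(\mathbf X_1,\mathbf X_2,\mathbf X_3)$ be the average of $n$ independent copies of $(\sigma(z)^2,\sigma(z)\mathsf d,\mathsf d^2)$. One layer acts by
\begin{equation}\label{eq:chord}
(q,t,r)\longmapsto\big(\Gamma+\mathbf X_1,\ \mathbf X_2/\sqrt{\mathbf X_3},\ r\sqrt{\mathbf X_3}\big).
\end{equation}
For $r=0$, the first two coordinates give the evolution of a type, and $\sqrt{\mathbf X_3}=w$.

Assumption~\ref{ass} gives $|\mathsf d|\ge c|y|e^{-C(z^2+y^2)}$. So $\E|\mathsf d|^{-\eps_0}\le C$ for some $\eps_0>0$, uniformly on $\Theta\times[0,2\sqrt{\bar q}]$. By the inequality of arithmetic and geometric means and Jensen's inequality, for $n\ge2p/\eps_0$,
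\begin{equation}\label{eq:neg}
\E\mathbf X_3^{-p}\le\big(\E|\mathsf d|^{-2p/n}\big)^n\le C_p .
\end{equation}
Moreover $\|\mathbf X-\E\mathbf X\|_p\le C_pn^{-1/2}$, and $\bar w:=(\E\mathsf d^2)^{1/2}\in[c,C]$.

Replacing averages by expectations defines the mean-field maps: $\Psi$ on chord coordinates, its restriction $\phi$ to types, and $\Phi$ on Gram matrices of two marked points. By \ref{T1} they are smooth on compact convex sets. Let $\bar r_k\in[c^kr,C^kr]$ be the distance after $k$ mean-field steps. Induction on $k$, using \eqref{eq:neg} and the Lipschitz continuity of $\Phi$, $\Psi$ and $\log\bar w$, gives
\begin{equation}\label{eq:track}
\|\Sigma_k-\Phi^k\Sigma\|_p+\|(r_k/\bar r_k)^{\pm1}-1\|_p\le C_{k,p}\,n^{-1/2},
\end{equation}
uniformly in $\Sigma$ with $r>0$.

\begin{lemma}\label{lem:mf}
\begin{enumerate}[label=(\alph*)]
\item The iterates $\phi^k$ converge to $\theta_*$ uniformly on $\Theta$, and $\mathrm D\phi(\theta_*)$ has spectral radius less than $1$. The product $\psi(\theta)=\prod_{k\ge0}(\bar w(\phi^k\theta)/\sqrt\chi)$ is smooth, positive and even in $t$. It satisfies
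\[
\bar w\cdot\psi\circ\phi=\sqrt\chi\,\psi,\qquad\psi(\theta_*)=1,\qquad\partial_q\psi(\theta_*)=\frac{\Xi'(1)}{2\chi(1-V'(1))}.
\]
\item For each $k$ there is $\delta_k>0$ such that $c\chi^{k/2}r\le\bar r_k\le C\chi^{k/2}r$ when $r\le\delta_k$. For all $r$ and $k$, $\bar r_k\ge c\min\{\vartheta^{-k}r,1\}$.
\item The matrix $\mathrm D\Phi(\Sigma_*)$ has spectral radius less than $1$. On $\{r\ge\delta\}$ we have $|\Phi^k\Sigma-\Sigma_*|\le C_\delta\vartheta^k|\Sigma-\Sigma_*|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\E[y\mid z]=tz/q$, we have $\phi(q,t)=(V(q),V'(q)t/\bar w)$. Also $\bar w(q,0)^2=\Xi(q)$, so $\mathrm D\phi(\theta_*)=\mathrm{diag}(V'(1),V'(1)/\sqrt\chi)$. By Assumption~\ref{ass} and compactness, $q_k\to1$ exponentially and uniformly.

Let $B=1-t^2/q=\Var(y\mid z)$, and let $B_k$ be its value at $\phi^k\theta$. Then
\[
\bar w^2B_1=\min_{c'\in\R}\big\{\E(\sigma'(z)y-c'\sigma(z))^2+\Gamma c'^2\big\}\ge\E\Var(\sigma'(z)y\mid z)=\Xi(q)B .
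\]
Cauchy--Schwarz gives $t_1^2\le q_1-\Gamma$, so that $B_1\ge\Gamma/\bar q$. As $B_k\le1$, we get $\prod_{j<k}\bar w(\phi^j\theta)^2\ge c\chi^k$. Hence
\[
t_k=t\prod_{j<k}\frac{V'(q_j)}{\bar w(\phi^j\theta)}\to0
\]
uniformly. By the chain rule, the derivatives of $\phi^k$ of each order decay exponentially and uniformly. So $\psi$ is smooth, and its stated properties follow from the product formula.

(b) At $r=0$, the product of the first $k$ factors $\bar w$ equals $\chi^{k/2}\psi(\theta)/\psi(\phi^k\theta)$. The first claim follows by continuity. Fix $k$ with $c\chi^{k/2}\ge2$. A block of $k$ steps at least doubles any distance below $\delta_k$, and no step reduces a distance by more than a constant factor. This gives the second claim.

(c) Suppose $r>0$. By (a) and (b), the limit points of the orbit of $(|h|^2,|h'|^2,\langle h,h'\rangle)$ form a compact invariant subset of $\{(1,1,u):u<1\}$. On this set the map is $u\mapsto\kappa(u)$, so $(1,1,b)$ is a limit point. The Jacobian there is triangular with diagonal $V'(1),V'(1),\lambda$. This point is therefore asymptotically stable, and the orbit converges to it.

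For the other entries, Gaussian integration by parts shows that one step acts as
\begin{align*}
\langle h,v'\rangle&\mapsto\frac{\E[\sigma'(z)\sigma'(z')]}{\bar w'}\langle h,v'\rangle+O(|t'|),\\
\langle v,v'\rangle&\mapsto\frac{\E[\sigma'(z)\sigma'(z')]}{\bar w\bar w'}\langle v,v'\rangle+O\big(|t|+|t'|+|\langle h,v'\rangle|+|\langle h',v\rangle|\big),
\end{align*}
and symmetrically for $\langle h',v\rangle$. Here $(z,z')$ has the Gram matrix of $(h,h')$ as covariance, and $t,t',\bar w,\bar w'$ refer to the two marked points. The coefficients tend to $\lambda/\sqrt\chi$ and $\lambda/\chi$, so these entries tend to $0$. The same formulas show that $\mathrm D\Phi(\Sigma_*)$ is triangular with diagonal entries in $(-1,1)$. Convergence to an exponentially stable fixed point is uniform on compact subsets of its basin, which gives the bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}: expansion of the weight}

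Take $r=0$ in \eqref{eq:chord} and $\psi$ from Lemma~\ref{lem:mf}. Let
\[
\mathsf G(\mathbf x)=\sqrt{\mathbf x_3}\,\psi\big(\Gamma+\mathbf x_1,\ \mathbf x_2/\sqrt{\mathbf x_3}\big)
\]
on the convex set $\{0\le\mathbf x_1\le\|\sigma\|_\infty^2,\ \mathbf x_3>0,\ \mathbf x_2^2\le\mathbf x_1\mathbf x_3\}$. The functional equation for $\psi$ says that $\omega=\mathsf G(\mathbf X)/\mathsf G(\E\mathbf X)$. The derivatives of $\mathsf G$ and $1/\mathsf G$ are bounded by powers of $\mathbf x_3+1/\mathbf x_3$. By \eqref{eq:neg} we may therefore apply Taylor's formula in every $L^p$. This gives the bound on $\omega^{\pm1}-1$, and the two expansions with
\[
a(\theta)=\frac{\tr\big(\nabla^2\mathsf G(\E\mathbf X)\,n\Cov\mathbf X\big)}{2\mathsf G(\E\mathbf X)},\qquad\varrho(\Sigma)=\E[f_\theta(z,y)f_{\theta'}(z',y')].
\]
Here $(z,y,z',y')$ has law $\mathcal N(0,\Sigma)$, and
\[
f_\theta(z,y)=\nabla\log\mathsf G(\E\mathbf X)\cdot\big((\sigma(z)^2,\ \sigma(z)\sigma'(z)y,\ \sigma'(z)^2y^2)-\E\mathbf X\big).
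\]
Both $a(\cdot)$ and $\varrho$ are Lipschitz by \ref{T1}. At $\theta_*$ we have $\E\mathbf X=(1-\Gamma,0,\chi)$ and $\partial_t\psi=0$. Hence $f_{\theta_*}$ is the function $f$ of \eqref{eq:f}, which gives the two values of $\varrho$. \qed

\subsection{Proof of Lemma~\ref{lem:drift}: drift inequalities}

(a) For small $\delta$ and $r\le\delta$ we have $U(\Sigma)\ge c/r$. Lemma~\ref{lem:mf}(b) then gives
\[
U(\Phi^k\Sigma)\le C/\bar r_k\le C(\vartheta^k+\delta)\,U(\Sigma).
\]
For $r\ge\delta$, Lemma~\ref{lem:mf}(b),(c) gives $U(\Phi^k\Sigma)\le C_\delta\vartheta^kU(\Sigma)$. Choosing $\delta$ and then $k_0$, we obtain $U\circ\Phi^{k_0}\le U/4$ everywhere. Also $U\circ\Phi\le CU$. By \eqref{eq:track} and \eqref{eq:U},
\[
\|U(\Sigma_k)\|_p\le(1+C_{k,p}n^{-1/2})\,U(\Phi^k\Sigma)+C_{k,p}n^{-1/2}(1+U(\Sigma)).
\]
The cases $k=k_0$ and $k=1$ prove (a).

(b) By \eqref{eq:track} and Lemma~\ref{lem:mf}(b), for $n\ge n_0(k)$,
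\[
\|1/r_k\|_2\le C\chi^{-k/2}/r+C_k,\qquad\|r_k\|_2\le C\chi^{k/2}r\quad\text{if }r\le\delta_k .
\]
Let $J_k$ and $J_k'$ be the Jacobians of the first $k$ layers at $h$ and $h'$. For a unit vector $v$, the ratio $|J_kv|/(\chi^{k/2}\Omega_k)$ lies in $[c,C]$. So Lemma~\ref{lem:one} gives
\[
\big\||J_kv|\big\|_4\le C\chi^{k/2},\qquad\big\||J_kv|^{-1}\big\|_4\le C\chi^{-k/2}
\]
for $n\ge n_0(k)$. Since $\sigma'$ and $\sigma''$ are bounded, conditionally on $\cF_j$,
\[
\big\||(J_{j+1}-J'_{j+1})v'|\big\|_p\le C_p|(J_j-J_j')v'|+C_p\,r_j|J_j'v'| .
\]
Hence $\||(J_k-J_k')v'|\|_4\le C_kr$. Now
\[
|v_k-v_k'|\le\frac{2|J_k(v-v')|+2|(J_k-J_k')v'|}{|J_kv|},\qquad\text{so}\qquad\big\||v_k-v_k'|\big\|_2\le C|v-v'|+C_kr .
\]
With this last constant $C_k\ge1$, put $H=\min\{\delta_k,\ r+|v-v'|/C_k\}$. If $H(\Sigma)<\delta_k$, the bounds above give $\|H(\Sigma_k)\|_2\le C\chi^{k/2}H(\Sigma)$. If $H(\Sigma)=\delta_k$, this is trivial. The constants $C$ do not depend on $k$, so we may choose $k$ with $C\le\frac12\chi^{\eps k/2}$. The one-step bounds follow from $c\le\bar w\le C$, \eqref{eq:track} and the estimate on $v_1-v_1'$. \qed

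\subsection{Proof of Lemma~\ref{lem:kernel}: error of the kernel}

(a) We use the coordinates $(q,t,\log r)$, in which $\mathrm D\Psi$ is bounded. We first show that, for every $\eps>0$, there is $\vartheta_\eps<1$ such that
\begin{equation}\label{eq:lip}
|\mathrm D\Psi^m|\le C_\eps\,\vartheta_\eps^m\,r^{-\eps}.
\end{equation}
As $(q,t,r)\to(1,0,0)$, the matrix $\mathrm D\Psi$ tends to a block triangular matrix with diagonal blocks $\mathrm D\phi(\theta_*)$ and $1$. Given $\eps'>0$, it therefore has norm at most $e^{\eps'}$, for a suitable norm, in a neighbourhood $\mathcal O$ of that point. By Lemma~\ref{lem:mf}(a) and continuity, there are $k$ and an arbitrarily small $\delta$ such that $\Psi^k$ maps $\{r\le\delta\}$ into $\mathcal O$.

Let $j_0$ be the first time at which $\bar r_j>\delta$. By Lemma~\ref{lem:mf}(b), $j_0\le C(1+\log_+(1/r))$, with $C$ independent of $\eps'$. The orbit lies in $\mathcal O$ for $k\le j<j_0$. By Lemma~\ref{lem:mf}(c), a bounded time after $j_0$ it enters, and never leaves, a neighbourhood of the stable fixed point on which $\Psi$ contracts a suitable norm. Thus
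\[
|\mathrm D\Psi^m|\le C_{\eps'}e^{\eps'j_0}\vartheta^{(m-j_0)_+}\le C_{\eps'}e^{2\eps'j_0}e^{-\eps'm}
\]
for small $\eps'$. This proves \eqref{eq:lip}.

Let $\mathsf K_j$ be the Gram matrix of $(h_j(x),h_j(y))$, and let $\Psi$ act on such matrices. Then
\[
\mathsf K_L-\Psi^L\mathsf K_0=\sum_{j<L}\big(\Psi^{L-j-1}(\mathsf K_{j+1})-\Psi^{L-j-1}(\Psi\mathsf K_j)\big).
\]
Join $\Psi\mathsf K_j$ to $\mathsf K_{j+1}$ by a straight segment of Gram matrices. In \eqref{eq:chord}, this is the segment from $\E\mathbf X$ to $\mathbf X$. By \eqref{eq:neg}, its length in the coordinates $(q,t,\log r)$ is $O(n^{-1/2})$ in every conditional $L^p$. Along it, $r\ge r_j\min\{\bar w,\sqrt{\mathbf X_3}\}$.

The entries of a Gram matrix are Lipschitz functions of these coordinates. By \eqref{eq:lip}, the $j$th term therefore has $L^p$ norm at most $C_{p,\eps}\vartheta_\eps^{L-j}n^{-1/2}\|r_j^{-\eps}\|_p$. Mark the two inputs arbitrarily. Iterating Lemma~\ref{lem:drift}(a) and using \eqref{eq:U}, we get $\|1/r_j\|_p\le C_p/|x-y|$ for all $j$. Jensen's inequality and summation over $j$ give the first bound. For the second, use the diagonal entries with $y=-x$.

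(b) Let $E_j$ be the array of errors $\sqrt n\,(K_j-\kappa_j)$ at the chosen points. By (a) it is bounded in every $L^p$. Fix $k$. For $L-k\le j<L$ the mean-field covariances tend to $1$ on the diagonal and to $b$ off it. Taylor's formula gives
\[
E_{j+1}=\mathsf A E_j+\mathsf N_j+o_{\mathbb P}(1),
\]
where $\mathsf N_j$ is the centred and normalized sum over the neurons of layer $j$. By \ref{T1}, the linear map $\mathsf A$ is
\[
(\mathsf AE)_{ii}=V'(1)E_{ii},\qquad(\mathsf AE)_{il}=\lambda E_{il}+\tfrac12\E[\sigma''(z)\sigma(z')](E_{ii}+E_{ll})\quad(i\ne l).
\]
By the Lindeberg theorem, applied conditionally layer by layer, these $k$ arrays $\mathsf N_j$ converge jointly to independent Gaussian arrays. Their covariance is that of $(\sigma(z_i)\sigma(z_l))_{i,l}$, where $z_i=\sqrt b\,Z_0+\sqrt{1-b}\,Z_i$ with independent standard Gaussians $Z_i$. The spectral radius of $\mathsf A$ is less than $1$. Letting $k\to\infty$, we see that $E_L$ converges in law to $\sum_{j\ge0}\mathsf A^j\mathsf N^{(j)}$, with $\mathsf N^{(j)}$ independent copies of this Gaussian array.

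To identify the limit, write $\sigma(z_i)=m_1+\tilde\sigma_i$. Given $Z_0$, the $\tilde\sigma_i$ are independent and centred, with variance $m_2-m_1^2$. Then
\[
\sigma(z_i)^2=m_2+(\sigma(z_i)^2-m_2),\qquad\sigma(z_i)\sigma(z_l)=m_1^2+m_1\tilde\sigma_i+m_1\tilde\sigma_l+\tilde\sigma_i\tilde\sigma_l .
\]
Terms carrying different sets of indices are uncorrelated, and $\mathsf A$ preserves this decomposition. It acts by $\mathsf J$ on the part $(m_2,m_1^2)$ without indices. It multiplies by $\lambda$ the part with two indices, whose variance is $\E(m_2-m_1^2)^2$. Summing the variances over $j$ gives the stated values. \qed

\end{document}
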